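\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=red,citecolor=gray]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{restated}{Theorem \ref{thm:exist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of Sublinear Time Hankel Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Positive semidefinite (PSD) Hankel matrices have rapidly decaying eigenvalues, by a theorem of Beckermann and Townsend. Kapralov, Musco and Sheth made this fact structure-preserving and algorithmic. They proved that every $n\times n$ PSD Hankel matrix $H$ has a Hankel approximation of rank $O(\log n\log(1/\epsilon))$ with relative error $\epsilon$ in the spectral and Frobenius norms. They also showed that, from the entries of a corrupted matrix $H+E$, a Hankel matrix of this rank with Frobenius error $O(\|E\|_F)+\epsilon\|H\|_F$ can be found in $\polylog(n,1/\epsilon)$ time. We give a short, self-contained proof of both results. For existence, we interpolate at fixed nodes and bound the error entrywise by a small multiple of $PHP^T$, where $P$ is one explicit matrix with $\|P\|_2\le 2$. For the algorithm, we observe that the relevant leverage scores can be sampled exactly by summing geometric series, so that no bounds on them are needed. A randomized Kaczmarz iteration then finds the approximation from $O(\log n\log^2(1/\epsilon))$ entries.
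\end{abstract}

\section{Introduction}

A matrix $H\in\R^{n\times n}$ is Hankel if $H_{i,j}$ depends only on $i+j$. Such matrices appear in moment problems \cite{Sch17}, in model reduction for linear systems, and in approximation by exponential sums \cite{BM05}. In these settings one often wants to replace $H$ by a Hankel matrix of low rank. Such a matrix has a very short description, so one can hope to compute it after reading only a tiny part of $H$.

\subsection{Hankel Low-Rank Approximation.}

Beckermann and Townsend \cite{BT17} proved that rank $O(\log n\log(1/\epsilon))$ suffices to approximate any PSD Hankel matrix to relative error $\epsilon$. Their approximation need not be Hankel. Kapralov, Musco and Sheth \cite{KMS25} showed that the same rank suffices for a Hankel approximation, and that one can be computed in polylogarithmic time, even under adversarial noise.

Their proof is long, and most of it is spent on two tasks. The first is to turn entrywise error bounds into norm bounds without losing a factor that depends on $n$. The second is to bound the ridge leverage scores of Vandermonde matrices and to analyze a masked, two-sided sketch built from those bounds.

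\subsection{Our Contributions.}

We reprove the main theorem of \cite{KMS25}, replacing the first task by a single matrix inequality and avoiding the second. Throughout, $n\ge2$ and $0<\epsilon\le1/2$; for larger $\epsilon$, apply the results with $\epsilon=1/2$. For a finite set $Z\subset\R$, let $V_Z$ be the Vandermonde matrix with columns $(1,z,\dots,z^{n-1})^T$, $z\in Z$. For diagonal $D$, the matrix $V_ZDV_Z^T$ is Hankel and has rank at most $|Z|$.

\begin{theorem}[Sublinear Time Approximation; cf.\ Theorem 1 of \cite{KMS25}]\label{thm:alg}
Let $H\in\R^{n\times n}$ be PSD and Hankel, and let $E\in\R^{n\times n}$ be arbitrary. Algorithm \ref{alg:main} reads $O(\log n\log^2(1/\epsilon))$ entries of $H+E$ and takes $O(\log^5 n\log^4(1/\epsilon))$ time. It outputs a set $Z$ of size $O(\log n\log(1/\epsilon))$ and a diagonal matrix $D$ such that, with probability at least $9/10$, the Hankel matrix $\wh H=V_ZDV_Z^T$ satisfies
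\[
\|H-\wh H\|_F\le\sqrt{10}\,\|E\|_F+\epsilon\|H\|_F .
\]
\end{theorem}

The algorithm rests on the existence theorem of \cite{KMS25}, which we also prove in full, for both norms.

\begin{theorem}[Existence; cf.\ Theorem 2 of \cite{KMS25}]\label{thm:exist}
There is an explicit set $Z\subset\R$ of size $O(\log n\log(1/\epsilon))$, depending only on $n$ and $\epsilon$, with the following property. For every PSD Hankel $H\in\R^{n\times n}$ there is a diagonal $D$ such that $\wh H=V_ZDV_Z^T$ satisfies
\[
\|H-\wh H\|_2\le\epsilon\|H\|_2\quad\text{and}\quad\|H-\wh H\|_F\le\epsilon\|H\|_F .
\]
\end{theorem}

The proof consists of five short lemmas and uses only textbook facts, such as the Lagrange remainder formula and Markov's inequality. It also gives slightly more than the original. The output is a pure Vandermonde factorization, with no correction in the corners. The number of queries is smaller too, since \cite{KMS25} sample a submatrix whose side length is of order $\log^4(n/\epsilon)$.

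\subsection{Related Work.}

\noindent\textbf{Structured low-rank approximation.} The closest work is \cite{KMS25}, and we know of no other proof of its theorems. We keep its overall plan: decompose $H$ into moment vectors, move the nodes to a fixed set graded towards $\pm1$, and fit the coefficients from sampled entries. We also borrow its use of index reversal for nodes outside $[-1,1]$, and its use of entrywise majorants to bound norms. None of its lemmas is assumed. For sublinear algorithms in the Toeplitz case, see \cite{KLMMS23,MS24}.

\smallskip
\noindent\textbf{Exponential sums.} Interpolating exponentials on dyadic intervals is an old device, used for example in Rokhlin's fast Laplace transform \cite{Rok88}. Lemma \ref{lem:interp} is a version of it in which the error bound decays along with the function.

\smallskip
\noindent\textbf{Kaczmarz iteration and exact sampling.} The randomized Kaczmarz method was analyzed by Strohmer and Vershynin \cite{SV09}, and under noise by Needell \cite{Nee10} and by Zouzias and Freris \cite{ZF13}. Shin and Xiu \cite{SX17} applied it to function approximation in an orthonormal basis. Lemma \ref{lem:kacz} is this known analysis, reproved for completeness. Sampling exact leverage scores by bisection with partial Gram matrices appears in Bharadwaj et al.\ \cite{BMMGBD23}. They precompute those matrices in time linear in $n$, whereas ours have a closed form.

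Our contributions are the comparison with $PHP^T$ in Section \ref{sec:exist}, and the observation that exact sampling makes leverage score bounds unnecessary here.

\subsection{Paper Organization.}

Section \ref{sec:overview} outlines the argument and Section \ref{sec:prelim} collects standard facts. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}, and Theorem \ref{thm:alg} in Section \ref{sec:alg}. Section \ref{sec:concl} lists open questions.

\section{Technical Overview.}\label{sec:overview}

\noindent\textbf{Comparing the error with $H$ itself.} Up to index reversal, it suffices to treat $H_{i,j}=\sum_x a_xx^{i+j}$ with $a_x\ge0$ and $|x|\le1$. Interpolating $x\mapsto x^t$ at $\ell$ fixed nodes near $x$ gives error $O(2^{-\ell})\cdot((1+|x|)/2)^t$. By the binomial theorem, $((1+|x|)/2)^i$ is at most an average of even powers of $x$, with weights that do not depend on $x$. Put these weights in row $i$ of a matrix $P$. Summing over $x$, the whole error matrix is entrywise at most $O(2^{-\ell})\cdot PHP^T$. Since $\|P\|_2\le2$, both norm bounds follow at once.

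In \cite{KMS25}, the two sides are estimated separately. The norms of $H$ are bounded below in terms of the weight of the nodes at each scale. The norms of the error are bounded above in the same terms, by splitting it at cutoffs and controlling the correlations between scales. The comparison with $PHP^T$ replaces all of this.

\smallskip
\noindent\textbf{Computing leverage scores instead of bounding them.} It remains to fit $H+E$ within the fixed space of matrices $V_ZDV_Z^T$. The leverage score of entry $(i,j)$ for this space is a short exponential sum in $i+j$. The total score of a rectangle of entries is therefore a combination of geometric series, and bisection samples an entry from the exact distribution. We repeatedly sample an entry and make the smallest change to the current fit that matches it. A one-line identity shows that the expected squared error decays geometrically to the noise level. No polynomial inequality, regularization, masking or matrix concentration is involved.

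\section{Preliminaries and Notation.}\label{sec:prelim}

\subsection{Notation and standard facts}

We write $[n]=\{0,\dots,n-1\}$, index matrices by $[n]$, and take $\log$ to base $2$. Let $v(x)=(1,x,\dots,x^{n-1})^T$, and let $J$ be the permutation matrix that reverses coordinates. Then
\begin{equation}\label{eq:rev}
Jv(x)=x^{n-1}v(1/x)\qquad(x\ne0).
\end{equation}
Let $\mathcal S_Z$ be the span of the matrices $v(z)v(z)^T$, $z\in Z$. Its elements are exactly the matrices $V_ZDV_Z^T$ with $D$ diagonal.

An unsubscripted $\|\cdot\|$ denotes either the spectral or the Frobenius norm. Both are unchanged by $X\mapsto JXJ$. Both satisfy $\|PXP^T\|\le\|P\|_2^2\|X\|$. Both satisfy $\|X\|\le\|Y\|$ if $0\preceq X\preceq Y$, and also if $|X_{i,j}|\le Y_{i,j}$ for all $i,j$. Finally, $\|P\|_2^2$ is at most the largest absolute row sum of $P$ times the largest absolute column sum.

Arithmetic operations on reals, comparisons, entry queries and biased coin flips each cost one unit of time. The analysis in \cite{KMS25} likewise assumes exact real arithmetic.

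\subsection{Moment representation of PSD Hankel matrices}

Let $\mathcal C$ be the set of finite sums $\sum_xa_xv(x)v(x)^T$ with $a_x\ge0$ and $x\in[-1,1]$. The following is a form of the classical solution of the truncated Hamburger moment problem; see \cite{Sch17}. We include the usual duality proof.

\begin{lemma}[Moment representation]\label{lem:moment}
Every PSD Hankel matrix $H$ equals $A+JA'J$ for some $A,A'\in\mathcal C$.
\end{lemma}

\begin{proof}
The convex cone $\mathcal C+J\mathcal CJ$ is closed, because it is generated by a compact set of matrices of trace at least $1$. Suppose it does not contain $H$. Then some matrix $Y$ has $\langle Y,H\rangle<0$ and has nonnegative inner product with every generator. By \eqref{eq:rev}, the polynomial $p(x)=v(x)^TYv(x)$ is nonnegative on all of $\R$. Hence $p=f^2+g^2$ for real polynomials $f,g$ of degree less than $n$, which we identify with their coefficient vectors. The matrices $Y$ and $ff^T+gg^T$ have the same anti-diagonal sums, namely the coefficients of $p$. As $H$ is Hankel, $\langle Y,H\rangle=f^THf+g^THg\ge0$, a contradiction.
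\end{proof}

\section{Existence of a Hankel Approximation on Fixed Nodes.}\label{sec:exist}

We first define the nodes, and then restate the theorem with explicit constants.

\begin{definition}[Nodes for accuracy $\epsilon$]\label{def:nodes}
Let $\ell=\lceil\log(24/\epsilon)\rceil$ and $R=\lceil\log n\rceil$. Set
\[
T=\Big\{\pm\Big(1-2^{-r}\frac{p}{12\ell}\Big):\ r\in[R+1],\ p\in[12\ell]\Big\},\qquad Z=T\cup\{1/z:z\in T\}.
\]
Note that $0\notin T$ and $|Z|\le48\ell(R+1)=O(\log n\log(1/\epsilon))$.
\end{definition}

\begin{restated}[Restated]
For every PSD Hankel $H$ there is $\wh H\in\mathcal S_Z$ with $\|H-\wh H\|\le24\cdot2^{-\ell}\|H\|\le\epsilon\|H\|$ in both norms.
\end{restated}

\subsection{Interpolating a single node}

\begin{lemma}[Interpolation]\label{lem:interp}
For every $x\in[-1,1]$ there are real coefficients $(c_z(x))_{z\in T}$ such that
\[
\Big|x^t-\sum_{z\in T}c_z(x)z^t\Big|\le3\cdot2^{-\ell}\Big(\frac{1+|x|}{2}\Big)^t\qquad\text{for all }t\in[2n-1].
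\]
\end{lemma}

\begin{proof}
Since $T=-T$, we may assume $x\ge0$. Take the largest $r\le R$ with $1-x\le2^{-r}$. Either $2^{-r}<2(1-x)$, or $r=R$ and $2^{-r}\le1/n$. In both cases $w=2^{-r}/12$ satisfies $3w\le\frac{1-x}{2}+\frac1{4n}$, so
\begin{equation}\label{eq:width}
x+3w\le\frac{1+x}{2}\Big(1+\frac1{2n}\Big).
\end{equation}
Cut $[1-2^{-r},1]$ into twelve closed intervals of length $w$. One of them contains $x$, and it also contains $\ell$ distinct nodes $z_1,\dots,z_\ell\in T$. Let $c_{z_1}(x),\dots,c_{z_\ell}(x)$ be the values at $x$ of the Lagrange basis polynomials for these nodes, and let the other coefficients be zero.

For $t<\ell$ the interpolation is exact. For $t\ge\ell$, the Lagrange remainder formula gives a point $\xi$ in the same interval such that
\[
\Big|x^t-\sum_zc_z(x)z^t\Big|=\binom t\ell\xi^{t-\ell}\prod_{m=1}^{\ell}|x-z_m|
\le2^{-\ell}\binom t\ell(x+w)^{t-\ell}(2w)^\ell\le2^{-\ell}(x+3w)^t .
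\]
The last step bounds one term of a binomial expansion by the whole sum. Now apply \eqref{eq:width} and $(1+\frac1{2n})^t\le e<3$.
\end{proof}

\subsection{From entrywise error to norm error}

\begin{lemma}[Binomial majorant]\label{lem:major}
There is a matrix $P\in\R^{n\times n}$ with $\|P\|_2\le2$ such that
\[
\Big(\frac{1+|x|}2\Big)^i\le(Pv(x))_i\qquad\text{for all }x\in[-1,1],\ i\in[n].
\]
\end{lemma}

\begin{proof}
Let $P_{i,j}=2^{-i}\big(\binom ij+\binom i{j+1}\big)$ for even $j$, and $P_{i,j}=0$ for odd $j$. Rounding each exponent down to an even number gives
\[
\Big(\frac{1+|x|}2\Big)^i=\sum_{m=0}^i2^{-i}\binom im|x|^m\le\sum_{m=0}^i2^{-i}\binom imx^{2\lfloor m/2\rfloor}=(Pv(x))_i .
\]
Each row of $P$ sums to $1$. Each column sums to at most $4$, because $\sum_{i\ge0}2^{-i}\binom im=2$ for every $m\ge0$. Hence $\|P\|_2^2\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
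Write $H=A+JA'J$ by Lemma \ref{lem:moment}, with $A=\sum_xa_xv(x)v(x)^T$. Put
\[
X=\sum_xa_x\sum_{z\in T}c_z(x)\,v(z)v(z)^T\in\mathcal S_T .
\]
Lemma \ref{lem:interp} with $t=i+j$, followed by Lemma \ref{lem:major}, gives
\[
|(A-X)_{i,j}|\le3\cdot2^{-\ell}\sum_xa_x\,(Pv(x))_i\,(Pv(x))_j=3\cdot2^{-\ell}\,(PAP^T)_{i,j}.
\]
So $\|A-X\|\le12\cdot2^{-\ell}\|A\|$ in both norms. In the same way we get $X'\in\mathcal S_T$ with $\|A'-X'\|\le12\cdot2^{-\ell}\|A'\|$. By \eqref{eq:rev}, the matrix $\wh H=X+JX'J$ lies in $\mathcal S_Z$. Since $A$ and $JA'J$ are PSD and sum to $H$, both $\|A\|$ and $\|A'\|$ are at most $\|H\|$. Therefore $\|H-\wh H\|\le24\cdot2^{-\ell}\|H\|$.
\end{proof}

\section{Finding the Approximation in Sublinear Time.}\label{sec:alg}

Let $Z$ be a set of $k$ nonzero reals. By the Vandermonde determinant, any $2n-1$ distinct nodes already span all Hankel matrices. We may therefore discard nodes until $k\le2n-1$ without changing $\mathcal S_Z$. For $c\in\R^Z$ and $t\in[2n-1]$, define
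\[
M(c)=V_Z\diag(c)V_Z^T,\qquad\phi_t=(z^t)_{z\in Z},\qquad G=\sum_{i,j\in[n]}\phi_{i+j}\phi_{i+j}^T .
\]
Then $M(c)_{i,j}=\phi_{i+j}^Tc$ and $\|M(c)\|_F^2=c^TGc$. Since $k\le2n-1$, the vectors $\phi_t$ span $\R^Z$, and so $G$ is positive definite. The \emph{leverage score} of entry $(i,j)$ is $\tau_{i+j}$, where
\[
\tau_t=\phi_t^TG^{-1}\phi_t>0,\qquad\sum_{i,j\in[n]}\tau_{i+j}=\tr(G^{-1}G)=k .
\]

\begin{algorithm}[ht]
\caption{\textsc{HankelKaczmarz}}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Query access to $B=H+E$, and $\epsilon$.
\STATE Set $\eta=\epsilon/11$. Let $Z$ be the nodes of Definition \ref{def:nodes} for accuracy $\eta$, keeping only $2n-1$ of them if there are more. Let $k=|Z|$.
\STATE Compute $G^{-1}$ and set $c=0$.
\FOR{$s=\lceil2k\ln(1/\eta)\rceil$ independent rounds}
\STATE Draw $(i,j)\in[n]^2$ with probability $\tau_{i+j}/k$.
\STATE $c\leftarrow c+\dfrac{B_{i,j}-\phi_{i+j}^Tc}{\tau_{i+j}}\;G^{-1}\phi_{i+j}$.
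\ENDFOR
\STATE Return $Z$ and $D=\diag(c)$, representing $\wh H=M(c)$.
\end{algorithmic}
\end{algorithm}

\subsection{Exact leverage score sampling}

\begin{lemma}[Sampling by bisection]\label{lem:sample}
The matrix $G^{-1}$ can be computed in $O(k^2\log n+k^3)$ time. After that, each round of Algorithm \ref{alg:main} takes $O(k^2\log^2n)$ time.
\end{lemma}

\begin{proof}
For an integer interval $I\subseteq[n]$, the geometric sum $g_I(q)=\sum_{i\in I}q^i$ can be evaluated in $O(\log n)$ time from its closed form, by repeated squaring. Since $G_{z,z'}=g_{[n]}(zz')^2$, the first claim follows. The total score of a rectangle $I\times I'$ is
\[
\sum_{i\in I,\ j\in I'}\tau_{i+j}=\sum_{z,z'\in Z}(G^{-1})_{z,z'}\;g_I(zz')\;g_{I'}(zz'),
\]
which takes $O(k^2\log n)$ time to evaluate. Start from $[n]\times[n]$. Repeatedly halve a longest side, and keep one of the two halves with probability proportional to its total score. After $O(\log n)$ steps a single entry remains. The probabilities telescope, so this entry is $(i,j)$ with probability $\tau_{i+j}/k$. Updating $c$ takes $O(k\log n+k^2)$ further time.
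\end{proof}

\subsection{Recovery from noisy entries}

\begin{lemma}[Noisy Kaczmarz iteration; cf.\ \cite{Nee10,ZF13}]\label{lem:kacz}
For every $B\in\R^{n\times n}$ and every fixed $H^*\in\mathcal S_Z$, the output after $s$ rounds satisfies
\[
\mathbb E\,\|\wh H-H^*\|_F^2\le(1-1/k)^s\,\|H^*\|_F^2+\|B-H^*\|_F^2 .
\]
\end{lemma}

\begin{proof}
Write $H^*=M(c^*)$, $N=B-H^*$ and $y=c-c^*$, so that $\|M(c)-H^*\|_F^2=y^TGy$. Suppose a round draws $(i,j)$, and abbreviate $\phi=\phi_{i+j}$ and $\tau=\tau_{i+j}$. The round replaces $y$ by $y'=y+\alpha G^{-1}\phi$, where $\alpha=(N_{i,j}-\phi^Ty)/\tau$. Hence
\[
y'^TGy'=y^TGy+2\alpha\,\phi^Ty+\alpha^2\tau=y^TGy+\frac{N_{i,j}^2-(\phi^Ty)^2}{\tau}.
\]
The entry $(i,j)$ has probability $\tau/k$, and $\sum_{i,j}(\phi_{i+j}^Ty)^2=y^TGy$. So
\[
\mathbb E\big[\,y'^TGy'\mid y\,\big]=\Big(1-\frac1k\Big)\,y^TGy+\frac1k\|N\|_F^2 .
\]
Iterate this from $y=-c^*$, using $\frac1k\sum_{m\ge0}(1-1/k)^m=1$.
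\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Theorem \ref{thm:exist} gives $H^*\in\mathcal S_Z$ with $\|H-H^*\|_F\le\eta\|H\|_F$. Thus $\|H^*\|_F\le2\|H\|_F$ and $\|B-H^*\|_F\le\|E\|_F+\eta\|H\|_F$. Since $(1-1/k)^s\le\eta^2$, Lemma \ref{lem:kacz} gives
\[
\mathbb E\,\|\wh H-H^*\|_F^2\le\big(\|E\|_F+3\eta\|H\|_F\big)^2 .
\]
By Markov's inequality and the triangle inequality, with probability at least $9/10$,
\[
\|H-\wh H\|_F\le\eta\|H\|_F+\sqrt{10}\,\big(\|E\|_F+3\eta\|H\|_F\big)\le\sqrt{10}\,\|E\|_F+\epsilon\|H\|_F ,
\]
as $1+3\sqrt{10}<11$. The output is Hankel of rank at most $k=O(\log n\log(1/\epsilon))$. The algorithm reads $s=O(\log n\log^2(1/\epsilon))$ entries. By Lemma \ref{lem:sample}, it takes time $O(sk^2\log^2n)=O(\log^5n\log^4(1/\epsilon))$.
\end{proof}

Any other constant success probability follows in the same way, with different constants in place of $\sqrt{10}$ and $11$.

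\smallskip
\noindent\textbf{A remark on conditioning.} The proof is complete, but since we invert $G$ without regularization, we record that its condition number is only $2^{\polylog(n,1/\epsilon)}$ after scaling. Divide coordinate $z$ of every $\phi_t$ by $\max(1,|z|)^{2n-2}$. This changes neither the scores nor the matrices that the algorithm produces, and it gives $\lambda_{\max}(G)\le kn^2$. Each node is a ratio of nonzero integers of absolute value at most $L=12\ell2^R$. Fix $z\in Z$ and let $q(x)=\prod_{z'\in Z\setminus\{z\}}(x-z')=\sum_mq_mx^m$. Then $|q(z)|\ge L^{-2k}$ and $\sum_m|q_m|\le(2L)^k$. Moreover,
\[
\sum_mq_m\,\phi_{t+m}^Tc=c_z\,q(z)\,(\phi_t)_z\qquad(0\le t\le2n-1-k),
\]
and $|(\phi_t)_z|\ge L^{-k}$ at one end of this range. Hence $|c_z|\le(2L^4)^k\sqrt{c^TGc}$, and so $\lambda_{\min}(G)\ge(2L^4)^{-2k}/k$.

\section{Conclusion.}\label{sec:concl}

The two approximation theorems of \cite{KMS25} follow from Lagrange interpolation, the binomial theorem and the Kaczmarz identity. We have not revisited the rank lower bound of that paper, and our argument does not settle the following questions raised there.
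\begin{enumerate}
\item Does some PSD Hankel matrix require rank $\Omega(\log n\log(1/\epsilon))$?
\item Can the spectral norm guarantee of Theorem \ref{thm:exist} be reached in sublinear time at the same rank?
\item Can the output of Theorem \ref{thm:alg} be made exactly PSD? Both our interpolation weights and our updates may be negative.
\end{enumerate}

\end{document}
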